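\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{notation}{%
  \begin{list}{}{\setlength{\labelwidth}{5\parindent}
  \setlength{\labelsep}{\parindent}
  \setlength{\leftmargin}{6\parindent}
  \setlength{\itemsep}{3pt}}}{\end{list}}

\newcommand{\f}{\varphi}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Orbit}{\mathcal{O}}
\newcommand{\Adele}{\mathsf{A}}
\newcommand{\Closure}{\mathsf{C}}

\begin{document}

\title[The Dynamical Brauer--Manin Obstruction]
{The Dynamical Brauer--Manin Obstruction via the Product Formula}
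\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be a power map on $\PP^2$ over a number field and let $V$ be
a translated torus. Hsia and Silverman showed that, unless $V$ is
preperiodic, every ad\`elic point of $V$ in the closure of a
$\f$-orbit already belongs to the orbit. Their proof rests on the
Bang--Zsigmondy theorem for number fields. We give a short
self-contained proof whose arithmetic input is the product formula,
applied to a geometric sum, and Kronecker's theorem on roots of
unity. It also yields their theorem on lines. For their two theorems
on multiplication maps of abelian varieties we give a local argument
that uses only two places.
\end{abstract}

\maketitle

\section*{Introduction}

A basic problem in arithmetic dynamics is to decide where an orbit
meets a subvariety, and it is natural to ask how much of the answer is
visible locally. Guided by Scharaschkin's description of the
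Brauer--Manin obstruction on curves, Hsia and Silverman~\cite{HS} put
the question as follows. Let $\f:X\to X$ be a self-map of a projective
variety over a number field~$K$, let $V\subset X$ be a subvariety, and
let $P\in X(K)$. Write $\Closure\bigl(\Orbit_\f(P)\bigr)$ for the
ad\`elic closure of the orbit of~$P$. When is it true that
\begin{equation}
\label{eqn:BM}
  \Orbit_\f(P)\cap V(K)
  =\Closure\bigl(\Orbit_\f(P)\bigr)\cap V(\Adele_K)\,?
\end{equation}

The main theorem of~\cite{HS} answers this for a power map on $\PP^2$
and a translated torus~$V$. The proof there quotes the Bang--Zsigmondy
theorem in the number field form due to Postnikova and Schinzel
(see~\cite{Schinzel}): if $x\in K^*$ is not a root of unity, then
every large integer is the order of $x$ modulo some prime.

Much less is needed. It is enough to know that, for each $e\ge2$,
the order of $x$ has a factor in common with $e$ at infinitely many
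primes, and this has a proof of a few lines. If it failed, then all of
the sums
\[
  1+x^m+x^{2m}+\dots+x^{(e-1)m},\qquad m\ge1,
\]
would be units outside one finite set of places. Along a suitable
sequence of exponents $m$ they stay away from $0$ at each place of
that set and tend to infinity at one of them, which the product
formula forbids. No primitive divisors, Diophantine approximation, or
density theorems are involved.

Section~\ref{section:tori} (Theorem~\ref{thm:tori}) turns this
observation into a proof of the main theorem of~\cite{HS}, with a
slightly sharper conclusion and with any finite set of places omitted.
Section~\ref{section:lines} (Theorem~\ref{thm:lines}) deduces the
companion result for lines. In Sections~\ref{section:cosets}
and~\ref{section:general} (Theorems~\ref{thm:cosets}
and~\ref{thm:general}) we recover the two theorems of~\cite{HS} on
abelian varieties. There the structure of the groups of local points
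replaces the elliptic Zsigmondy theorem and the results of Serre and
Stoll.

\begin{remark}
We indicate what is borrowed. The reduction to a statement about one
sequence $\lambda^{d^n}$ comes from~\cite{HS}, as does the plan of
using first orders that share a factor with $d$ and then orders that
have a factor prime to~$d$. The \emph{statement} of our key lemma
(Lemma~\ref{lemma:orders}) is well known. The primes in question even
have a density, which is computed by Kummer theory and Chebotarev's
theorem; see~\cite{Perucca}. The lemma is also the case $z\mapsto z^e$
of the Hasse principle for periodic points of Benedetto et
al.~\cite{BGHKST} and Towsley~\cite{Towsley}. Our \emph{proof} of it
adapts to number fields the classical device, used by
P\'olya~\cite{Polya} for prime divisors of linear recurrences (see
also~\cite{Laxton}), of letting a sequence return close to its initial
value at finitely many primes. What we contribute is the observation
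that this device alone suffices for the theorem.

Later work on~\eqref{eqn:BM} treats other maps with heavier tools.
Silverman and Voloch~\cite{SV} settle the case $X=\PP^1$, which
contains the essential case of~\cite[Proposition~6]{HS}, using a
dynamical Zsigmondy theorem that depends on an analog of Siegel's
theorem. Amerik et al.~\cite{AKNTVV} and Nguyen~\cite{Nguyen} use
$p$-adic methods to treat preperiodic subvarieties. Sun~\cite{Sun}
studies semi-abelian varieties. We have not been able to compare our
last two sections with that paper, and we claim no priority for the
extra generality of their statements.
\end{remark}

\section{Notation and Preliminaries}
\label{section:notation}

The following notation is used throughout. ``Almost all $v$'' means
all but finitely many finite places of $K$.

\begin{notation}
\item[$K$] a number field.
\item[$|\cdot|_v$] the absolute value at the place $v$, normalized so
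  that $\prod_v|x|_v=1$ for all $x\in K^*$.
\item[$\gp_v,\ \FF_v$] the prime ideal and residue field at a finite
  place $v$.
\item[$f_v(x)$] the order in $\FF_v^*$ of the reduction of a $v$-unit $x$.
\item[$S$] a finite, possibly empty, set of places of $K$.
\item[$X(\Adele_{K,S})$] the product $\prod_{v\notin S}X(K_v)$, for a
  projective variety $X/K$.
\item[$\Closure_S$] closure in $X(\Adele_{K,S})$ for the product
  topology. We drop $S$ from the notation when it is empty.
\item[$\Orbit_\f(P)$] the orbit $\{\f^n(P):n\ge0\}$.
\end{notation}

\begin{definition}
A subvariety $V$, not necessarily irreducible, is \emph{preperiodic}
for $\f$ if the sets $\f^n(V)$, $n\ge0$, are not all distinct. A point
is a \emph{cluster point} of a sequence $(P_n)$ if each of its
neighborhoods contains $P_n$ for infinitely many~$n$.
\end{definition}

We study the equality
\begin{equation}
\label{eqn:BMS}
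  \Orbit_\f(P)\cap V(K)
  =\Closure_S\bigl(\Orbit_\f(P)\bigr)\cap V(\Adele_{K,S}).
\end{equation}
The left side consists of the points of the right side that lie in the
orbit. So if~\eqref{eqn:BMS} fails, then some $Q=(Q_v)\in
V(\Adele_{K,S})$ lies in the closure of the orbit but not in the
orbit. The space $X(\Adele_{K,S})$ is Hausdorff, so $Q$ is a cluster
point of the sequence $\bigl(\f^n(P)\bigr)$.

\begin{remark}
\label{remark:reduction}
Let $X=\PP^2$, let $\f$ raise each coordinate to the $d$th power, let
$P=[\alpha,\beta,\gamma]$, and let $V$ be defined by a form~$F$.
Suppose that $Q\in V(\Adele_{K,S})$ is a cluster point of
$\bigl(\f^n(P)\bigr)_{n\in\Ncal}$ for some set of indices~$\Ncal$. For
finite $v\notin S$ the fibers of $\PP^2(K_v)\to\PP^2(\FF_v)$ are open,
so $\f^n(P)$ and $Q_v$ have the same reduction for infinitely many
$n\in\Ncal$. The nonzero coefficients of $F$ and the nonzero
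coordinates of $P$ are units at almost all~$v$. Hence for almost all
$v$,
\begin{equation}
\label{eqn:reduction}
  F\bigl(\alpha^{d^n},\beta^{d^n},\gamma^{d^n}\bigr)\equiv0
  \pmod{\gp_v}\quad\text{for infinitely many $n\in\Ncal$.}
\end{equation}
\end{remark}

\section{Translated tori under power maps}
\label{section:tori}

The goal of this section is the following form
of~\cite[Theorem~4]{HS}. In the original statement $S$ is empty, and
in case~(ii) the orbit is only asserted to have infinite intersection
with some iterate of~$V$.

\begin{theorem}
\label{thm:tori}
Let $d\ge2$ and let $\f\bigl([X,Y,Z]\bigr)=[X^d,Y^d,Z^d]$. Let
$k,\ell\ge1$, let $A,B\in K$ be not both zero, and let $V\subset\PP^2$
be the projective closure of the affine curve
\[
  Ax^k=By^\ell,\qquad x=X/Z,\quad y=Y/Z.
\]
If $P\in\PP^2(K)$ has infinite orbit, then at least one of the
following holds\textup:
\begin{itemize}
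\item[\upshape(i)]
$\Orbit_\f(P)\cap V(K)
 =\Closure_S\bigl(\Orbit_\f(P)\bigr)\cap V(\Adele_{K,S})$.
\item[\upshape(ii)]
$V$ is preperiodic for $\f$ and $\Orbit_\f(P)\cap V$ is infinite.
\end{itemize}
\end{theorem}

The next lemma takes the place of the Bang--Zsigmondy theorem.

\begin{lemma}
\label{lemma:orders}
Let $x\in K^*$ and $e\ge2$. If $f_v(x)$ is prime to $e$ for almost
all~$v$, then $x$ is a root of unity.
\end{lemma}

\begin{proof}
Put $\Phi(t)=1+t+\dots+t^{e-1}$. Choose a finite set of places
$\Sigma$, including the archimedean ones, outside of which
$|x|_v=|e|_v=1$ and $f_v(x)$ is prime to~$e$. For $v\notin\Sigma$ and
$m\ge1$, the $v$-integer $\Phi(x^m)$ is a $v$-unit, because modulo
$\gp_v$ we have
\[
  \Phi(x^m)\equiv0
  \ \Longrightarrow\ x^{em}\equiv1
  \ \Longrightarrow\ x^m\equiv1
  \ \Longrightarrow\ \Phi(x^m)\equiv e\not\equiv0.
\]
The product formula therefore reads
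\begin{equation}
\label{eqn:product}
  \prod_{v\in\Sigma}\bigl|\Phi(x^m)\bigr|_v=1
  \qquad\text{for all $m\ge1$.}
\end{equation}

The sets $\{t\in K_v:|t|_v=1\}$ are compact, so some subsequence
$(x^{a_i})$ of the powers of $x$ converges at every $v\in\Sigma$ with
$|x|_v=1$. Thin it out so that $m_i=a_{i+1}-a_i\to\infty$. Then
$x^{m_i}\to1$ at those places, and so for each $v\in\Sigma$,
\[
  \lim_{i\to\infty}\bigl|\Phi(x^{m_i})\bigr|_v=
  \begin{cases}
    1&\text{if $|x|_v<1$,}\\
    |e|_v&\text{if $|x|_v=1$,}\\
    \infty&\text{if $|x|_v>1$.}
  \end{cases}
\]
No limit is zero, so~\eqref{eqn:product} excludes the third case. Thus
$|x|_v\le1$ at every place, and $x$ is a root of unity by Kronecker's
theorem. (The powers of $x$ are integers of $K$ with bounded
conjugates, so they are finite in number.)
\end{proof}

We apply the lemma twice, with $e=d$ and with $e=d+1$.

\begin{proposition}
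\label{prop:power}
Let $d\ge2$ and $\lambda,\xi\in K^*$. Suppose that for almost all~$v$
there are infinitely many $n$ with
\[
  \lambda^{d^n}\equiv\xi\pmod{\gp_v}.
\]
Then $\lambda$ and $\xi$ are roots of unity, and $\lambda^{d^n}=\xi$
for infinitely many~$n$.
\end{proposition}

\begin{proof}
For almost all $v$ we have
$f_v(\xi)=f_v(\lambda)/\gcd\bigl(f_v(\lambda),d^n\bigr)$ with $n$ as
large as we please, so $f_v(\xi)$ is prime to~$d$. By
Lemma~\ref{lemma:orders}, $\xi^M=1$ for some $M\ge1$.

Raising the congruence to the $M$th power shows that, for almost
all~$v$, the order $f_v(\lambda^M)$ divides a power of $d$ and hence
is prime to $d+1$. By Lemma~\ref{lemma:orders} again, $\lambda$ is a
root of unity.

The differences $\lambda^{d^n}-\xi$ now form a finite set, and its
nonzero members are units at almost all~$v$. At such a place each
congruence is an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
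If $AB=0$, then $V$ is a coordinate line whatever the exponents are,
and we take $k=\ell=1$. In every case $V$ is then given by $AG=BH$,
where
\[
  G=X^kZ^{m-k},\qquad H=Y^\ell Z^{m-\ell},\qquad m=\max\{k,\ell\}.
\]
Fix coordinates for $P$ in $K$, and let $a$ and $b$ be the values of
$G$ and $H$ at them. The two monomials share no variable, so their
common zeros are coordinate points, which $\f$ fixes. Hence
$(a,b)\ne(0,0)$.

Suppose that (i) fails. By Remark~\ref{remark:reduction}, for almost
all $v$ we have
\[
  Aa^{d^n}\equiv Bb^{d^n}\pmod{\gp_v}
  \qquad\text{for infinitely many $n$.}
\]
The nonzero numbers among $A,B,a,b$ are units at almost all $v$, so
$Aa$ and $Bb$ are either both zero or both nonzero.

If both are zero, then the whole orbit lies on $V$. Moreover $AB=0$,
since $(a,b)\ne(0,0)$. Thus $V$ is a coordinate line, $\f(V)=V$, and
(ii) holds.

If both are nonzero, apply Proposition~\ref{prop:power} with
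$\lambda=a/b$ and $\xi=B/A$. It shows that $\f^n(P)\in V$ for
infinitely many $n$, and that $\xi^M=1$ for some $M\ge1$. So $V$ lies
in the curve $W:G^M=H^M$, which satisfies $\f(W)\subset W$. As $\f$ is
a finite morphism, each $\f^n(V)$ is a union of irreducible components
of~$W$. There are finitely many such unions, so $V$ is preperiodic and
(ii) holds.
\end{proof}

\section{Lines under power maps}
\label{section:lines}

We keep the map $\f$ of Theorem~\ref{thm:tori} and turn
to~\cite[Theorem~7]{HS}.

\begin{theorem}
\label{thm:lines}
Let $V$ be the line $AX+BY+CZ=0$ with $A,B,C\in K^*$, and let
$P\in\PP^2(K)$ have infinite orbit. Assume that some coordinate of $P$
vanishes, or that the ratio of some two coordinates is a root of
unity. Then~\eqref{eqn:BMS} holds.
\end{theorem}

\begin{proof}
After permuting and scaling the coordinates, $P=[\alpha,1,\omega]$
with $\omega$ zero or a root of unity. The orbit is infinite, so
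$\alpha$ is neither.

If~\eqref{eqn:BMS} fails, then $\bigl(\f^n(P)\bigr)$ has a cluster
point $Q\in V(\Adele_{K,S})$. Since $\omega^{d^n}$ takes finitely many
values, $Q$ is already a cluster point along the indices
$\Ncal=\{n:\omega^{d^n}=\omega_0\}$ for one value~$\omega_0$. Put
$\xi=-(B+C\omega_0)/A$. By~\eqref{eqn:reduction}, for almost all $v$
we have $\alpha^{d^n}\equiv\xi\pmod{\gp_v}$ for infinitely many~$n$.
In particular $\xi\ne0$, because $\alpha$ is a unit at almost all~$v$.
Proposition~\ref{prop:power} now makes $\alpha$ a root of unity, a
contradiction.
\end{proof}

\section{Translates of Abelian Subvarieties}
\label{section:cosets}

From here on $A/K$ is an abelian variety, $d\ge2$, and $\Orbit_d(P)$
is the orbit of $P$ under multiplication by~$d$. We take $S$ empty, as
in the statements being reproved, since we shall use a place
dividing~$d$. For $B$ of codimension one, the next result
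is~\cite[Theorem~9]{HS}.

\begin{theorem}
\label{thm:cosets}
Let $B/K$ be an abelian subvariety of $A$, let $T\in A(K)$, and put
$V=B+T$. For every $P\in A(K)$, at least one of the following
holds\textup:
\begin{itemize}
\item[\upshape(i)]
$\Orbit_d(P)\cap V(K)=\Closure\bigl(\Orbit_d(P)\bigr)\cap V(\Adele_K)$.
\item[\upshape(ii)]
$V$ is preperiodic for multiplication by $d$.
\end{itemize}
Moreover, \textup{(ii)} holds if and only if the image of $T$ in $A/B$
is torsion.
\end{theorem}

We need one standard local fact, due to Mattuck~\cite{Mattuck}: if
$v$ lies over the prime $p$, then $A(K_v)$ has an open subgroup $U_v$
of finite index that is isomorphic as a topological group to
$\ZZ_p^r$, where $r=[K_v:\QQ_p]\dim A$.

\begin{proposition}
\label{prop:twoplaces}
Let $P,R\in A(K)$, and let $v$ and $w$ be finite places with $v\mid d$
and $w\nmid d$. If $R$ is a cluster point of $(d^nP)$ both in $A(K_v)$
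and in $A(K_w)$, then $R$ and $P$ are torsion points.
\end{proposition}

\begin{proof}
Choose $M\ge1$ such that $MP$ lies in both $U_v$ and $U_w$. Then $MR$
is a cluster point of $(d^nMP)$ at both places. In $U_v$ this sequence
tends to $0$, so $MR=0$. Hence $0$ is a cluster point of the sequence
in $U_w\cong\ZZ_q^s$, where $q\nmid d$. But multiplication by $d$
preserves the sup norm on $\ZZ_q^s$, so $MP=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cosets}]
Let $\pi:A\to A/B$ be the quotient map. Since $d^nV=B+d^nT$, we have
$d^nV=d^mV$ exactly when $(d^n-d^m)\pi(T)=0$. This gives the last
assertion. If (i) fails, then $(d^nP)$ has a cluster point $(Q_v)\in
V(\Adele_K)$. At every place, $\pi(Q_v)=\pi(T)$ is then a cluster
point of $\bigl(d^n\pi(P)\bigr)$. Proposition~\ref{prop:twoplaces},
applied to $A/B$, shows that $\pi(T)$ is torsion.
\end{proof}

\section{Arbitrary Subvarieties of Abelian Varieties}
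\label{section:general}

Let $A(\Adele_K)_\bullet$ be obtained from $A(\Adele_K)$ by replacing
each archimedean factor with its group of connected components. For a
subvariety $V/K$ of~$A$, let $V(\Adele_K)_\bullet$ be the image of
$V(\Adele_K)$. Closures in this section are taken in
$A(\Adele_K)_\bullet$. The following is~\cite[Theorem~10]{HS}, without
its hypothesis that $V$ contain no translate of a nonzero abelian
subvariety.

\begin{theorem}
\label{thm:general}
Suppose that $V(K)=V(\Adele_K)_\bullet\cap\Closure\bigl(A(K)\bigr)$.
Then every nontorsion point $P\in A(K)$ satisfies
\[
  V(K)\cap\Orbit_d(P)
  =V(\Adele_K)_\bullet\cap\Closure\bigl(\Orbit_d(P)\bigr).
\]
\end{theorem}

\begin{proof}
The left side is contained in the right. Let $Q$ belong to the right
side. By hypothesis $Q\in V(K)$. If $Q$ were not in $\Orbit_d(P)$, it
would be a cluster point of $(d^nP)$ in the Hausdorff space
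$A(\Adele_K)_\bullet$, and hence in $A(K_v)$ for every finite~$v$.
Then $P$ would be torsion by Proposition~\ref{prop:twoplaces}.
\end{proof}

\end{document}
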